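\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}

\title[Optimal volume tests for recurrence]
{Optimal Volume Tests for Recurrence under Arbitrary Subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let \(M\) be a complete connected Riemannian manifold with volume function
\(V(o,r)\), and let \(\phi\) be the Laplace exponent of any subordinator. We
prove that subordinated Brownian motion on \(M\) is recurrent if
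\[
 \int_0\frac{\phi'(\lambda)\,d\lambda}
 {\phi(\lambda)^2\,V(o,\lambda^{-1/2})}=\infty,
\]
and that no nondecreasing volume bound with a convergent integral forces
recurrence. Cheng's solution of Grigor'yan's Problem~26 is the first assertion
for \(\phi(\lambda)=\lambda^{\alpha/2}\). The test extends to Dirichlet forms
with unbounded jumps and to Riesz potentials of every order, for which we find
the best constant on manifolds. We also give a condition on capacities and
volumes that is necessary and sufficient for recurrence on every complete
manifold. The main tool is an entropy estimate for powers of the resolvent.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, \(M\) is a complete connected Riemannian manifold without boundary,
\(\mu\) is its volume measure, and \(A=-\Delta\geq0\) acts in \(L^2(M,\mu)\).
For \(o\in M\), the open geodesic ball \(B(o,r)\) has volume \(V(o,r)\). Running
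Brownian motion with the clock of an independent nonzero subordinator gives a
process with generator \(-\phi(A)\), where \(\phi\) is the Laplace exponent of
the clock. We call it the \(\phi\)-process, or the \(\alpha\)-process when
\(\phi(\lambda)=\lambda^{\alpha/2}\) and \(0<\alpha<2\).

We ask exactly how much the volume function says about recurrence. Answering
\cite[Problem~26]{Grigoryan1999}, Cheng \cite{Cheng1} proved that the
\(\alpha\)-process is recurrent whenever
\begin{equation}
 \int^\infty\frac{r^{\alpha-1}}{V(o,r)}\,dr=\infty.
 \label{eq:power-test}
\end{equation}
His proof uses the weighted extension of a fractional power. He later applied
the extension to Lane--Emden inequalities on manifolds and on graphs with the
normalized Laplacian \cite{Cheng2}. With \(q=2\), Proposition~3.1 of that paper
shows that \eqref{eq:power-test} forces the Riesz energy
\(\|A^{-\alpha/4}f\|_2^2\) of a nonzero \(f\geq0\) to be infinite for
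\(0<\alpha<4\). The order \(\alpha=4\) corresponds to the biparabolicity of
Faraji--Grigor'yan \cite{FG} and to the integral criteria for the local
Lane--Emden inequality in \cite{GHHS1,QinSun}. We know of no such result for
\(\alpha>4\).

Earlier recurrence criteria for subordinated forms are due to McGillivray
\cite{McGillivray}, who assumes radial symmetry, and to {\^O}kura \cite{Okura},
who uses rate functions. Volume criteria for the recurrence of a given diffusion
or jump form appear in \cite{Sturm,MUW,OkuraUemura}. One could also try to
integrate a heat kernel lower bound. Under polynomial volume growth,
Coulhon--Grigor'yan \cite{CG} proved
\(p_t(o,o)\geq c/V(o,\sqrt{Ct\log t})\), but the logarithm is too costly at
critical growth.

The following terminology covers all subordinators and all orders at once. A
\emph{source} is a bounded, compactly supported function \(f\geq0\) with
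\(\int f\,d\mu=1\). A \emph{gauge} is a continuous, nondecreasing, unbounded
function \(\Phi:[1,\infty)\to(0,\infty)\). It is \emph{doubling} if
\(\Phi(2t)\leq D\Phi(t)\) for some \(D\) and all \(t\geq1\). We say that \(M\)
is \emph{\(\Phi\)-recurrent} if
\[
 \int_1^\infty\langle e^{-tA}f,f\rangle\,d\Phi(t)=\infty
 \qquad\text{for every source }f.
\]
The gauge \(\Phi(t)=1/\phi(1/t)\) is always doubling, and for it this property is
recurrence of the \(\phi\)-process; see Lemma~\ref{lem:recurrence}. For
\(\Phi(t)=t^{\alpha/2}\), with any \(\alpha>0\), the property says that every
source has infinite Riesz energy.

\begin{theorem}
\label{thm:main}
Let \(\Phi\) be a gauge and let \(n\geq2\).
\begin{enumerate}
\item If \(\Phi\) is doubling and
\begin{equation}
 \int^\infty\frac{d\Phi(t)}{V(o,\sqrt t)}=\infty,
 \label{eq:test}
\end{equation}
then \(M\) is \(\Phi\)-recurrent. The same holds for every regular Dirichlet
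form without killing that satisfies the intrinsic distance condition
\eqref{eq:intrinsic}.
\item If \(\Phi\) is doubling, \(v:[1,\infty)\to(0,\infty)\) is nondecreasing,
and \(\int^\infty d\Phi(t)/v(\sqrt t)<\infty\), then some complete
\(n\)-manifold has \(V(o,r)\leq v(r)\) for all large \(r\) and is not
\(\Phi\)-recurrent.
\item If \(\Phi\) is not doubling and \(\log\Phi(t)=o(t)\), then some complete
\(n\)-manifold satisfies \eqref{eq:test} and is not \(\Phi\)-recurrent.
\end{enumerate}
In particular, for every nonzero subordinator and every nondecreasing \(v\), the
bound \(V(o,r)\leq v(r)\) for large \(r\) forces recurrence of the
\(\phi\)-process if and only if
\begin{equation}
 \int_0\frac{\phi'(\lambda)\,d\lambda}{\phi(\lambda)^2\,v(\lambda^{-1/2})}=\infty.
 \label{eq:phi-test}
\end{equation}
\end{theorem}

No scaling condition is imposed on \(\phi\), and no regularity on \(v\).
Part~(3) shows that the doubling gauges are exactly the subexponential gauges
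for which the test is valid. For powers, the test has a sharp quantitative form.

\begin{theorem}
\label{thm:constant}
For every \(\alpha>0\) and every source \(f\) supported in \(B(o,a)\),
\begin{equation}
 \|A^{-\alpha/4}f\|_2^2\geq c_\alpha\int_0^\infty\frac{r^{\alpha-1}}{V(o,a+r)}\,dr,
 \qquad c_\alpha=\frac{\alpha}{2^\alpha\,\Gamma(1+\alpha/2)^2}.
 \label{eq:constant}
\end{equation}
In each dimension \(n\geq2\), the constant \(c_\alpha\) is best possible.
\end{theorem}

A single manifold may be recurrent although \eqref{eq:test} fails. To obtain a
necessary and sufficient condition, we measure size by resistance in place of
distance. Let \(K=\overline{B(o,1)}\). For a relatively compact open set
\(\Omega\supset K\), let \(\capa(K,\Omega)\) be the infimum of
\(\int|\nabla u|^2\,d\mu\) over Lipschitz functions \(0\leq u\leq1\) that equal
\(1\) on \(K\) and have compact support in \(\Omega\). Put
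\[
 m(R)=\inf\{\mu(\Omega):\capa(K,\Omega)\leq1/R\},\qquad\inf\emptyset=\infty.
\]
Section~\ref{subsec:subordination} shows that every \(\phi\) admits a finite
measure \(\sigma\) on \([0,1]\) with
\begin{equation}
 \frac1{\phi(\lambda)}\asymp\int\frac{\sigma(d\tau)}{\lambda+\tau},
 \qquad0<\lambda\leq1.
 \label{eq:sigma}
\end{equation}
Here \(\asymp\) means that the ratio stays between two positive constants.

\begin{theorem}
\label{thm:exact}
The \(\phi\)-process on \(M\) is recurrent if and only if
\begin{equation}
 \int_{\{m(R)<\infty\}}\sigma\Bigl(\Bigl[0,\frac1{R\,m(R)}\Bigr]\Bigr)\,dR=\infty.
 \label{eq:exact}
\end{equation}
In particular, the \(\alpha\)-process is recurrent if and only if
\(\int^\infty(R\,m(R))^{\alpha/2-1}\,dR=\infty\).
\end{theorem}

Theorem~\ref{thm:main}(1) rests on the estimate
\[
 \langle(1+tA)^{-N}f,f\rangle\geq\frac{c_N}{V(o,\sqrt t)},
\]
valid for every \(N\) and all large \(t\), with no logarithm. We prove it by a
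truncated form of Nash's comparison between entropy and displacement
\cite{Nash}. The counterexamples are model manifolds, whose spectral measures we
bound with Bessel's inequality, as in the theory of strings \cite{KacKrein}.
Theorem~\ref{thm:constant} uses finite propagation speed \cite{CGT}, which
Sikora \cite{Sikora} applied to sharp heat kernel bounds.
Theorem~\ref{thm:exact} combines the Stieltjes representation with Maz'ya's
truncation method \cite{Mazya}. Resolvent capacities have also been estimated by
cutoffs in the study of the Fujita problem on graphs \cite{GHHS2}.

Section~\ref{sec:framework} sets up the forms and the subordinated processes.
The entropy estimate is in Section~\ref{sec:entropy}, and the counterexamples
are in Section~\ref{sec:models}. Section~\ref{sec:energies} treats Riesz
energies and capacities. Section~\ref{sec:proofs} proves the theorems and
derives some consequences.

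\section{Dirichlet forms, gauges, and subordination}
\label{sec:framework}

\subsection{Energy measures and intrinsic distance}

Let \(X\) be a locally compact separable metric space with a Radon measure
\(\mu\) of full support. Let \((\cE,\cF)\) be a regular Dirichlet form on
\(L^2(X,\mu)\) with no killing part, and let \(A\geq0\) be its self-adjoint
operator. The spectral measure \(\mu_f\) of \(f\in L^2\) is determined by
\(\langle F(A)f,f\rangle=\int F\,d\mu_f\), and has mass \(\|f\|_2^2\). We read
\(\|A^{-\alpha/4}f\|_2^2\) as \(\int\lambda^{-\alpha/2}\,d\mu_f\in(0,\infty]\).

For quasi-continuous versions of \(u,w\in\cF\), the Beurling--Deny formula
\cite[Sections~3.2 and~4.5]{FOT} reads
\begin{equation}
 \cE(u,w)=\gamma^c_{u,w}(X)+\iint(u(x)-u(y))(w(x)-w(y))\,J(dx,dy).
 \label{eq:BD}
\end{equation}
The measure \(J\) is symmetric. The local energy measure \(\gamma^c\) obeys the
chain rule and the Cauchy--Schwarz inequality, and \(\gamma^c_{u,u}\) vanishes
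off \(\supp u\). Set
\[
 \gamma_u(dx)=\gamma^c_{u,u}(dx)+\int_{y\in X}(u(x)-u(y))^2\,J(dx,dy).
\]
The \emph{intrinsic distance condition} asks for a continuous function
\(x\mapsto|x|\in[0,\infty)\), with compact sublevel sets, such that
\begin{equation}
 \eta_r:=\min\{1,(2-|x|/r)_+\}\in\cF,\qquad
 \gamma_{\eta_r}\leq r^{-2}\mu\qquad(r>0).
 \label{eq:intrinsic}
\end{equation}
We then write \(V(o,r)=\mu\{|x|<r\}\). On \(M\) we have
\(\gamma_u=|\nabla u|^2\mu\), and we take \(|x|=d(o,x)\). On a graph with edge
weights \(b\), it suffices that \(|\cdot|\) have finite sublevel sets and that
\(\sum_yb(x,y)(|x|-|y|)^2\leq\mu(x)\). The condition is modeled on the intrinsic
metrics of \cite{Sturm,FLW}, and it does not bound the size of jumps.

\subsection{Doubling gauges}

Extend a gauge by \(\Phi(t)=\Phi(1)\) for \(t<1\) and \(\Phi(\infty)=\infty\).
We shall use the elementary inequality
\begin{equation}
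 (1+y)^N\leq N^Ne^y,\qquad y\geq0,\quad N\geq1.
 \label{eq:elementary}
\end{equation}

\begin{lemma}
\label{lem:gauge}
Let \(\Phi\) have doubling constant \(D\), and let \(N\geq1\) satisfy \(2^N>D\).
For each \(f\in L^2\), the integrals
\[
 \int\Phi(1/\lambda)\,d\mu_f,\qquad
 \int_1^\infty\langle e^{-tA}f,f\rangle\,d\Phi(t),\qquad
 \int_1^\infty\langle(1+tA)^{-N}f,f\rangle\,d\Phi(t)
\]
are all finite or all infinite.
\end{lemma}

\begin{proof}
For \(\lambda>0\) and \(T=\max\{1,1/\lambda\}\),
\begin{align*}
 \frac{\Phi(T)-\Phi(1)}e
 &\leq\int_1^\infty e^{-t\lambda}\,d\Phi(t)
 \leq N^N\int_1^\infty\frac{d\Phi(t)}{(1+t\lambda)^N}\\
 &\leq N^N\Bigl(\Phi(T)+\sum_{k\geq0}2^{-kN}\Phi(2^{k+1}T)\Bigr)\leq C\Phi(T).
\end{align*}
At \(\lambda=0\) all these terms are infinite. Integrate against the finite
measure \(\mu_f\).
\end{proof}

\subsection{Subordinated processes}
\label{subsec:subordination}

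The Laplace exponent of a nonzero subordinator has the form
\[
 \phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\nu(dt),
 \qquad b\geq0,\quad\int\min\{1,t\}\,\nu(dt)<\infty.
\]
It is increasing and concave, with \(\phi(0)=0\). Hence
\(\Phi_\phi(t)=1/\phi(1/t)\) is a gauge with doubling constant \(2\).

Let \(G=\int_0^\infty e^{-t\phi(A)}\,dt\). The \(\phi\)-process is
\emph{recurrent} if \(Gh\in\{0,\infty\}\) almost everywhere for all
\(0\leq h\in L^1\). It is equivalent that \(Gh=\infty\) almost everywhere for
one strictly positive \(h\in L^1\). It is also equivalent that \(1\) be an almost
everywhere limit of functions whose energies tend to zero, which is the
definition in \cite{Cheng1}. An irreducible semigroup that is not recurrent is
\emph{transient}: \(Gh<\infty\) almost everywhere for all \(0\leq h\in L^1\).
For these facts see \cite[Section~1.6]{FOT} and \cite[Section~2.1]{CF}.

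\begin{lemma}
\label{lem:recurrence}
The \(\phi\)-process is recurrent if and only if
\(\int\phi^{-1}\,d\mu_f=\infty\) for every source \(f\), where
\(\phi^{-1}=1/\phi\). This is the same as \(\Phi_\phi\)-recurrence. On \(M\), it
suffices to test the sources supported in \(K\).
\end{lemma}

\begin{proof}
We have \(\langle Gf,f\rangle=\int\phi^{-1}\,d\mu_f>0\). In the recurrent case
the left side is \(0\) or \(\infty\), so it is infinite. Otherwise, fix a
strictly positive \(h\in L^1\). There are \(\delta>0\) and a compact set \(E\) of
positive measure on which \(h\geq\delta\) and \(Gh\leq1/\delta\). Then
\(G\mathbf1_E\leq\delta^{-2}\) on \(E\), so \(f=\mathbf1_E/\mu(E)\) has
\(\langle Gf,f\rangle<\infty\). On \(M\), positivity of the heat kernel makes
the subordinated semigroup irreducible. Thus \(Gh<\infty\) almost everywhere,
and we may take \(E\subset K\). Finally, \(1/\phi(\lambda)\) and
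\(\Phi_\phi(1/\lambda)\) agree for \(\lambda\leq1\) and are bounded for
\(\lambda>1\), so Lemma~\ref{lem:gauge} gives the second assertion.
\end{proof}

To obtain \eqref{eq:sigma}, put
\[
 \phi_*(\lambda)=b\lambda+\int\frac{\lambda t}{1+\lambda t}\,\nu(dt).
\]
Then \(\phi_*\leq\phi\leq2\phi_*\), and \(\phi_*\) is a nonzero complete
Bernstein function. By \cite[Theorem~7.3]{SSV}, its reciprocal is a Stieltjes
function:
\[
 \frac1{\phi_*(\lambda)}=c+\int_{[0,\infty)}\frac{\sigma_*(d\tau)}{\lambda+\tau},
 \qquad c\geq0,\quad\int\frac{\sigma_*(d\tau)}{1+\tau}<\infty.
\]
The constant and the part \(\tau>1\) are bounded in \(\lambda\), whereas
\(1/\phi_*(0+)=\infty\). Hence the restriction of \(\sigma_*\) to \([0,1]\)
satisfies \eqref{eq:sigma}. For the \(\alpha\)-process one may take
\(\sigma(d\tau)=\tau^{-\alpha/2}\,d\tau\).

\section{An entropy estimate}
\label{sec:entropy}

The next lemma turns a single cutoff function into a lower bound for every power
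of the resolvent.

\begin{lemma}
\label{lem:entropy}
Let \(f\) be a source and \(t>0\). Suppose that \(\eta\in\cF\cap C_c(X)\)
satisfies \(0\leq\eta\leq1\), \(\eta=1\) on \(\supp f\), and
\(\gamma_\eta\leq\mu/t\). Then, for every \(N\geq1\),
\begin{equation}
 \langle(1+tA)^{-N}f,f\rangle\geq\frac{c_N}{\mu(\supp\eta)},
 \label{eq:entropy}
\end{equation}
where \(c_N>0\) depends only on \(N\).
\end{lemma}

\begin{proof}
Put \(W=\mu(\supp\eta)\), \(\varepsilon=1/W\), and \(u_s=e^{-sA}f\). Then
\(u_s\geq0\) and \(\int u_s\,d\mu\leq1\). For \(z\geq0\), let
\[
 F(z)=(z+\varepsilon)\log(1+Wz)-z,\qquad
 F'(z)=\log(1+Wz),\qquad F''(z)=\frac1{z+\varepsilon}.
\]
Consider the truncated entropy \(H(s)=\int F(u_s)\,d\mu\). We have
\(0\leq F(z)\leq z\log(1+Wz)\). Jensen's inequality for \(u_s\,d\mu\), with any
missing mass placed at the value zero, gives
\begin{equation}
 0\leq H(s)\leq\log(1+W\|u_s\|_2^2).
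 \label{eq:jensen}
\end{equation}
Since \(F'\) is Lipschitz and vanishes at zero, \(F'(u_s)\in\cF\). Moreover,
\(H\) is continuously differentiable for \(s>0\), and
\[
 -H'(s)=I(s):=\cE(u_s,F'(u_s)).
\]
Apply \eqref{eq:BD}, the chain rule, and the inequality
\((a-b)(\log a-\log b)\geq2(a-b)^2/(a+b)\). With \(u=u_s\), this yields
\[
 I(s)\geq\int\frac{d\gamma^c_{u,u}}{u+\varepsilon}
 +\iint\frac{(u(x)-u(y))^2}{\frac12(u(x)+u(y))+\varepsilon}\,J(dx,dy).
\]
By Cauchy--Schwarz and the symmetry of \(J\),
\[
 \cE(u_s,\eta)^2\leq I(s)\int(u_s+\varepsilon)\,d\gamma_\eta.
\]
If \(\eta(x)\neq\eta(y)\), then \(x\) or \(y\) lies in \(\supp\eta\). Therefore
\(\gamma_\eta(X)\leq2\gamma_\eta(\supp\eta)\leq2W/t\). Also
\(\int u_s\,d\gamma_\eta\leq1/t\). We conclude that
\begin{equation}
 \Bigl|\frac d{ds}\langle u_s,\eta\rangle\Bigr|^2=\cE(u_s,\eta)^2\leq\frac{3I(s)}t.
 \label{eq:flux}
\end{equation}

Let \(s_j=2^{-j}t\). For \(j\geq1\), the interval \([s_j,s_{j-1}]\) has length
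\(s_j\), and the integral of \(I\) over it is at most \(H(s_j)\). Thus
\eqref{eq:flux} gives
\[
 |\langle u_{s_j}-u_{s_{j-1}},\eta\rangle|\leq\bigl(3\cdot2^{-j}H(s_j)\bigr)^{1/2}.
\]
As \(s\downarrow0\), \(\langle u_s,\eta\rangle\to1\), while
\(\langle u_t,\eta\rangle\leq W^{1/2}\|u_t\|_2\). Summing over \(j\) and using
\eqref{eq:jensen}, we get
\[
 1\leq(W\|u_t\|_2^2)^{1/2}
 +\sum_{j\geq1}\bigl(3\cdot2^{-j}\log(1+W\|u_{s_j}\|_2^2)\bigr)^{1/2}.
\]
Put \(Q=N^NW\langle(1+tA)^{-N}f,f\rangle\). By \eqref{eq:elementary},
\[
 (1+t\lambda)^N\leq2^{jN}(1+s_j\lambda)^N\leq2^{jN}N^Ne^{2s_j\lambda},
\]
so \(W\|u_{s_j}\|_2^2\leq2^{jN}Q\) for all \(j\geq0\). Consequently
\[
 1\leq Q^{1/2}+\sum_{j\geq1}\bigl(3\cdot2^{-j}\log(1+2^{jN}Q)\bigr)^{1/2}.
\]
The right side depends only on \(N\) and \(Q\), and it tends to zero with \(Q\)
by dominated convergence. Hence \(Q\) is bounded below in terms of \(N\) alone.
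\end{proof}

\begin{lemma}
\label{lem:resolvent}
Assume \eqref{eq:intrinsic}, and let \(f\) be a source supported in
\(\{|x|\leq\sqrt t/3\}\). Then
\[
 \langle(1+tA)^{-N}f,f\rangle\geq\frac{9^{-N}c_N}{V(o,\sqrt t)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} at time \(t/9\) to \(\eta_r\) with
\(r=\sqrt t/3\). Its support lies in \(\{|x|<\sqrt t\}\), and
\(1+t\lambda\leq9(1+t\lambda/9)\).
\end{proof}

\section{Model manifolds and their spectral measures}
\label{sec:models}

A \emph{model manifold} is \(\R^n\) with a metric \(dr^2+h(r)^2d\theta^2\),
where \(h\) is smooth and positive on \((0,\infty)\) and \(h(r)=r\) near zero.
It is complete. Its volume function \(V(r)=V(o,r)\) at the pole satisfies
\(V'=n\omega_nh^{n-1}\), where \(\omega_n\) is the volume of the Euclidean unit
ball. On radial functions, \(\Delta y=(V'y')'/V'\).

It is convenient to prescribe the radius as a function of \(\log V\). Call a
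smooth function \(\rho:\R\to(0,\infty)\) a \emph{profile} if \(\rho'>0\),
\(\rho(\infty)=\infty\), and \(\rho(z)=(e^z/\omega_n)^{1/n}\) near \(-\infty\).
A profile determines a model through \(V(\rho(z))=e^z\), and then
\(V/V'=\rho'(z)\) at \(r=\rho(z)\). In this section, \(f\) is the indicator of
\(B(o,\rho(0))\), which is a source.

\begin{lemma}
\label{lem:model}
Let \(Z\geq0\) and \(\lambda>0\). If \(4\lambda\rho'(z)^2\leq1\) for all
\(z\leq Z\), then
\[
 \mu_f([0,\lambda))\leq e^{4\lambda T-Z},\qquad T=\int_{-\infty}^Z\rho'(z)^2\,dz.
\]
\end{lemma}

\begin{proof}
Let \(B=B(o,\rho(Z))\) and \(L>\rho(Z)\). Take an orthonormal basis of the radial
functions on \(B(o,L)\) consisting of Dirichlet eigenfunctions. Let \(y\) be one
of them, with eigenvalue \(\beta<\lambda\) and \(y(0)>0\). Up to the first zero
of \(y\), the function \(q=-V'y'/y\) satisfies
\[
 q'=\beta V'+q^2/V',\qquad q\sim\beta V\quad(r\downarrow0).
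\]
If \(r\leq\rho(Z)\) and \(q\leq2\lambda V\) on \((0,r]\), then on that interval
\[
 q'\leq\bigl(\beta+4\lambda^2(V/V')^2\bigr)V'<2\lambda V',
\]
so \(q(r)<2\lambda V(r)\). By continuity, \(0\leq-y'/y\leq2\lambda V/V'\) for as
long as \(y>0\) and \(r\leq\rho(Z)\). Since \(\int_0^{\rho(Z)}V/V'\,dr=T\), the
function \(y\) has no zero in \(B\), and
\[
 e^{-2\lambda T}y(0)\leq y\leq y(0)\quad\text{on }B.
\]
It follows that
\(0<\langle f,y\rangle\leq y(0)\leq e^{2\lambda T-Z}\langle\mathbf1_B,y\rangle\).
Square and sum over the eigenvalues below \(\lambda\). Bessel's inequality for
\(\mathbf1_B\), whose squared norm is \(e^Z\), proves the asserted bound for the
Dirichlet spectral measure of \(f\) in \(B(o,L)\).

As \(L\to\infty\), the Dirichlet heat semigroups converge strongly to
\(e^{-tA}\), so these measures converge weakly to \(\mu_f\). The bound passes to
the limit because \([0,\lambda)\) is open in \([0,\infty)\).
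\end{proof}

\begin{lemma}
\label{lem:prescribed}
Let \(v:[1,\infty)\to(0,\infty)\) be nondecreasing and unbounded. In every
dimension \(n\geq2\), there are a model and a constant \(c>0\) such that, for
all large \(r\),
\[
 V(o,r)\leq v(r),\qquad\mu_f([0,c/r^2))\leq\frac{e^2}{v(r)}.
\]
\end{lemma}

\begin{proof}
The function \(\rho_0(z)=\inf\{r\geq1:v(r)\geq e^z\}\) is finite, nondecreasing,
and unbounded. Fix a smooth probability density \(\kappa\) supported in
\((0,1)\), and put
\[
 \rho(z)=\int_0^1\rho_0(z+w)\kappa(w)\,dw+2-e^{-z},\qquad z\geq0.
\]
Then \(\rho'>0\), and we extend \(\rho\) to a profile on \(\R\). For \(z\geq0\)
we have \(\rho(z)>\rho_0(z)\), so \(v(\rho(z))\geq e^z=V(\rho(z))\).

Differentiating \(\kappa\) under the integral, we find a constant \(C\) such that
\(\rho(Z)\) and \(\sup_{z\leq Z}\rho'(z)\) are at most \(C\rho_0(Z+1)\) for all
\(Z\geq0\). For large \(r\), take \(Z=\log v(r)-1\), so that
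\(\rho_0(Z+1)\leq r\). Then
\[
 T\leq\rho(Z)\sup_{z\leq Z}\rho'(z)\leq C^2r^2,
\]
and Lemma~\ref{lem:model} applies with \(\lambda=1/(4C^2r^2)\).
\end{proof}

\begin{lemma}
\label{lem:nondoubling}
Let \(\Phi\) be a gauge that is not doubling and satisfies \(\log\Phi(t)=o(t)\).
In every dimension \(n\geq2\), some model satisfies \eqref{eq:test} and
\(\int_1^\infty\langle e^{-tA}f,f\rangle\,d\Phi(t)<\infty\).
\end{lemma}

\begin{proof}
The function \(\widehat\Phi(\lambda)=\int_1^\infty e^{-\lambda t}\,d\Phi(t)\) is
finite and decreasing for \(\lambda>0\). The numbers
\(D_j=\log(\Phi(2^{j+1})/\Phi(2^j))\) are unbounded, and \(2^{-j}D_j\to0\).
Maximizing \(2^{-j}D_j\) over \(j\geq j_0\), with \(D_{j_0}\) large, produces a
sequence of indices \(j\to\infty\) along which \(D_j\to\infty\) and
\(D_{j+i}\leq2^iD_j\) for all \(i\geq0\). For such an index, with \(D_j\geq1\),
set
\begin{gather*}
 t=2^j,\qquad d=D_j,\qquad\lambda=3d/t,\qquad b=(4\lambda)^{-1/2},\\
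 \ell=5\sqrt d,\qquad z=\log\Phi(2t)-\ell.
\end{gather*}
Along the sequence, \(\lambda\to0\) and \(z\to\infty\). Also
\(b\ell>\sqrt{2t}\). Since \(\Phi(2^{i+1}t)\leq\Phi(t)\exp(2^{i+1}d)\), a dyadic
decomposition gives
\begin{equation}
 \widehat\Phi(\lambda)\leq\Phi(t)\Bigl(1+\sum_{i\geq0}e^{-2^id}\Bigr)\leq2\Phi(t),
 \qquad e^{-z}\widehat\Phi(\lambda)\leq2e^{\ell-d}\longrightarrow0.
 \label{eq:small}
\end{equation}

We choose a subsequence \(j_1<j_2<\cdots\) inductively, and label the quantities
above by \(k\). First fix a profile on \((-\infty,1]\) with \(\rho'(z)=e^{-z}\)
near \(1\). We require that the \(b_k\) increase, that
\(b_1\geq\max\{1,\sup_{z\leq1}\rho'\}\), and that the intervals
\(I_k=[z_k,z_k+\ell_k]\) be disjoint and lie in \((1,\infty)\) in increasing
order. On \([1,\infty)\), let \(\rho'\) be smooth and positive, equal to
\(e^{-z}\) outside these intervals, and such that
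\[
 \rho'\leq b_k\ \text{on }I_k,\qquad\int_{I_k}\rho'\,dz>\sqrt{2t_k}.
\]
Then \(\rho\) is a profile, and
\(V(o,\sqrt{2t_k})\leq e^{z_k+\ell_k}=\Phi(2t_k)\). Hence \([t_k,2t_k]\)
contributes at least \(1-e^{-d_k}\) to the integral in \eqref{eq:test}, which
therefore diverges.

Lemma~\ref{lem:model}, with \(\lambda=\lambda_k\) and \(Z=z_{k+1}\), gives
\(\mu_f([0,\lambda_k))\leq C_ke^{-z_{k+1}}\), where \(C_k\) depends only on the
initial piece of \(\rho\) and on \(j_1,\ldots,j_k\). By \eqref{eq:small}, we can
choose \(j_{k+1}\) so large that
\(C_ke^{-z_{k+1}}\widehat\Phi(\lambda_{k+1})\leq2^{-k}\). The volume is
infinite, so \(\mu_f(\{0\})=0\). Thus
\[
 \int\widehat\Phi\,d\mu_f\leq\widehat\Phi(\lambda_1)\|f\|_2^2
 +\sum_{k\geq1}\widehat\Phi(\lambda_{k+1})\,\mu_f([0,\lambda_k))<\infty.
 \qedhere
\]
\end{proof}

\section{Riesz energies and capacities}
\label{sec:energies}

\subsection{The wave equation and nearly extremal models}

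\begin{lemma}
\label{lem:wave}
Let \(\psi(\xi)=\int_{-1}^1\kappa(s)\cos(s\xi)\,ds\), where \(\kappa\) is a
probability density. If \(f\) is a source on \(M\) supported in \(B(o,a)\), then
\[
 \int\psi(r\sqrt\lambda)^2\,d\mu_f(\lambda)\geq\frac1{V(o,a+r)},\qquad r>0.
\]
\end{lemma}

\begin{proof}
By finite propagation speed \cite{CGT}, for \(|s|\leq r\) the function
\(w_s=\cos(s\sqrt A)f\) is supported in the closed \(r\)-neighborhood \(E\) of
\(\supp f\). This is a compact subset of \(B(o,a+r)\). Let
\(\chi\in C_c^\infty(M)\) equal \(1\) near \(E\). The even function
\(s\mapsto\langle w_s,\chi\rangle\) has second derivative
\(-\langle w_s,A\chi\rangle=0\) on \([-r,r]\), so it equals \(1\) there. Hence
\(\psi(r\sqrt A)f\) is supported in \(E\) and has integral \(1\). The claim now
follows from Cauchy--Schwarz.
\end{proof}

The models in the next lemma have dimension \(d\) at infinity, with \(d\)
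slightly larger than \(\alpha\). The Bessel function identities used here and in
Section~\ref{sec:proofs} can be found in \cite{Watson}.

\begin{lemma}
\label{lem:extremal}
Let \(\alpha>0\) and \(n\geq2\). For \(\alpha<d<\alpha+1\), there are
\(n\)-dimensional models and sources \(f\) supported in \(B(o,1)\) such that
\begin{gather*}
 \limsup_{d\downarrow\alpha}\,(d-\alpha)\|A^{-\alpha/4}f\|_2^2\leq\alpha c_\alpha,\\
 \liminf_{d\downarrow\alpha}\,(d-\alpha)\int_0^\infty\frac{r^{\alpha-1}\,dr}{V(o,1+r)}\geq\alpha.
\end{gather*}
\end{lemma}

\begin{proof}
Fix a smooth function \(0\leq\chi\leq1\) that vanishes near \(0\) and equals
\(1\) on \([1,\infty)\). Define the model by
\(V'=(1-\chi)n\omega_nr^{n-1}+\chi r^{d-1}\), and let \(f\) be the normalized
indicator of \(B(o,1/2)\). The second assertion follows from
\(V(o,1+r)\leq C+(1+r)^d/d\).

For \(k>0\), let \(y_k\) be the smooth radial solution of \(\Delta y+k^2y=0\)
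with \(y_k(0)=1\). With \(p=d/2-1\), we have
\[
 y_k(r)=r^{-p}\bigl(a(k)J_p(kr)+b(k)Y_p(kr)\bigr),\qquad r\geq1.
\]
Thus \(\sqrt{V'}\,y_k\) oscillates at infinity with squared amplitude
\(\Lambda(k)=2(a^2+b^2)/(\pi k)\). By the Weyl--Titchmarsh--Kodaira expansion
\cite{Kodaira}, the Plancherel measure of the family \((y_k)\) is
\(2\,dk/(\pi\Lambda(k))\). There is no atom at zero, because the volume is
infinite. In the variable \(k=\sqrt\lambda\), therefore,
\begin{equation}
 d\mu_f=\langle f,y_k\rangle^2\,\frac{k\,dk}{a(k)^2+b(k)^2}.
 \label{eq:plancherel}
\end{equation}

The following estimates, as \(k\downarrow0\), are uniform in
\(d\in[\alpha,\alpha+1]\). The integrated differential equation gives
\(y_k=1+O(k^2)\) and \(y_k'=O(k^2)\) on \([0,1]\). Taking the Wronskian of
\(y_k\) with \(r^{-p}Y_p(kr)\) at \(r=1\), we obtain
\[
 a(k)=-\frac\pi2\bigl(kY_{p+1}(k)y_k(1)+Y_p(k)y_k'(1)\bigr)
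 =(1+o(1))\,\Gamma(p+1)\Bigl(\frac2k\Bigr)^p.
\]
Here we used \(Y_{p+1}(k)\sim-\pi^{-1}\Gamma(p+1)(2/k)^{p+1}\) and
\(k^{p+2}Y_p(k)\to0\), both valid for \(p>-1\). Given \(\varepsilon>0\), the
density in \eqref{eq:plancherel} is thus at most
\((1+\varepsilon)2^{2-d}\Gamma(d/2)^{-2}k^{d-1}\) for \(k\leq k_0\), where
\(k_0\leq1\) does not depend on \(d\). Hence
\[
 \|A^{-\alpha/4}f\|_2^2\leq
 \frac{(1+\varepsilon)2^{2-d}}{(d-\alpha)\Gamma(d/2)^2}+k_0^{-\alpha}\|f\|_2^2.
\]
The norm \(\|f\|_2\) is bounded in \(d\), and
\(2^{2-\alpha}\Gamma(\alpha/2)^{-2}=\alpha c_\alpha\). This proves the first
assertion.
\end{proof}

\subsection{The resolvent in terms of capacity}

For \(0\leq\tau\leq1\) and a source \(f\) on \(M\), put
\[
 g(\tau)=\int\frac{d\mu_f(\lambda)}{\lambda+\tau},\qquad
 L(\tau)=\bigl|\{R>0:m(R)<\infty,\ \tau R\,m(R)\leq1\}\bigr|.
\]
Since \(m\) is nondecreasing, the last set is an interval starting at zero, and
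\(L(\tau)\) is its length.

\begin{lemma}
\label{lem:capacity}
If \(\supp f\subset K\), then
\[
 \tfrac12L(\tau)\leq g(\tau)\leq CL(\tau),\qquad0\leq\tau\leq1,
\]
where \(C\) depends only on \(M\), \(o\), and \(f\). If \(M\) is a model and
\(f\) is radial, the same holds when only the balls \(B(o,r)\) are admitted in
the definition of \(m\).
\end{lemma}

\begin{proof}
By monotone convergence, we may assume \(\tau>0\). Then
\begin{equation}
 \frac1{g(\tau)}=\inf\{\cE(u,u)+\tau\|u\|_2^2:\langle u,f\rangle=1\},
 \label{eq:variational}
\end{equation}
where \(u\) may range over \(W^{1,2}(M)\) or over \(C_c^\infty(M)\). Every test
function for \(\capa(K,\Omega)\) is admissible. Thus
\(1/g(\tau)\leq1/R+\tau m(R)\), which is at most \(2/R\) when
\(\tau R\,m(R)\leq1\). This is the lower bound.

For the upper bound, write \(g=g(\tau)\). Choose \(u\in C_c^\infty(M)\) with
\(\langle u,f\rangle=1\) and \(\cE(u,u)+\tau\|u\|_2^2\leq2/g\). Fix a relatively
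compact connected smooth domain \(U\supset K\), and \(\chi\in C_c^\infty(U)\)
equal to \(1\) on \(K\). Since \(\langle u-1,f\rangle=0\), the Poincar\'e
inequality on \(U\) gives \(\int_U(u-1)^2\,d\mu\leq C\cE(u,u)\). Hence
\(w=u+\chi(1-u)\) equals \(1\) on \(K\) and satisfies \(\cE(w,w)\leq C/g\).

Let \(\Omega\) be the component of \(\{w>1/3\}\) that contains \(K\). The test
function \(\mathbf1_\Omega\min\{1,(2w-1)_+\}\) gives
\(\capa(K,\Omega)\leq4\cE(w,w)\). Moreover,
\[
 \mu(\Omega)\leq\mu(U)+9\|u\|_2^2\leq C\|u\|_2^2,
\]
because \(\|u\|_2\geq1/\|f\|_2\). For a constant \(C_1\), we therefore have
\[
 \capa(K,\Omega)\leq C_1/g,\qquad\mu(\Omega)\leq C_1/(\tau g).
\]
So \(R=g/C_1\) satisfies \(\tau R\,m(R)\leq1\), and \(g\leq C_1L(\tau)\).

On a model with radial \(f\), averaging over rotations lets us take \(u\)
radial. If \(U\) and \(\chi\) are radial too, then \(\Omega\) is a ball centered
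at \(o\).
\end{proof}

\section{Proofs of the theorems and consequences}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let \(f\) be a source and choose \(N\) as in Lemma~\ref{lem:gauge}.
Lemma~\ref{lem:resolvent} applies for all large \(t\). Together with
\eqref{eq:test}, it gives
\(\int_1^\infty\langle(1+tA)^{-N}f,f\rangle\,d\Phi(t)=\infty\).
Lemma~\ref{lem:gauge} now yields \(\Phi\)-recurrence.

In (2), the function \(v\) is unbounded because \(\Phi\) is. Take the model of
Lemma~\ref{lem:prescribed}. For large \(t_0\), Tonelli's theorem gives
\[
 \int\Phi(c/\lambda)\,d\mu_f\leq\Phi(t_0)\|f\|_2^2
 +\int_{t_0}^\infty\mu_f([0,c/t))\,d\Phi(t)<\infty.
\]
By doubling, \(\int\Phi(1/\lambda)\,d\mu_f<\infty\), so the model is not
\(\Phi\)-recurrent by Lemma~\ref{lem:gauge}.

Part (3) is Lemma~\ref{lem:nondoubling}. For the last assertion, apply (1) and
(2) to \(\Phi_\phi\), use Lemma~\ref{lem:recurrence}, and substitute
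\(t=1/\lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
By Poisson's integral,
\[
 \psi(\xi)=\Gamma(1+\alpha/2)(2/\xi)^{\alpha/2}J_{\alpha/2}(\xi)
\]
has the form required in Lemma~\ref{lem:wave}, with \(\kappa(s)\) proportional
to \((1-s^2)^{(\alpha-1)/2}\). Since
\(\int_0^\infty J_{\alpha/2}(\xi)^2\,d\xi/\xi=1/\alpha\), we have
\[
 \int_0^\infty r^{\alpha-1}\psi(r\sqrt\lambda)^2\,dr=c_\alpha^{-1}\lambda^{-\alpha/2},
 \qquad\lambda\geq0.
\]
Integrating Lemma~\ref{lem:wave} against \(r^{\alpha-1}\,dr\) proves
\eqref{eq:constant}. Lemma~\ref{lem:extremal} excludes every larger constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let \(f\) be a source supported in \(K\). By \eqref{eq:sigma},
\(\int\phi^{-1}\,d\mu_f\) diverges exactly when \(\int g\,d\sigma\) does. By
Lemma~\ref{lem:capacity}, this happens exactly when \(\int L\,d\sigma\)
diverges. Tonelli's theorem identifies the last integral with the one in
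\eqref{eq:exact}, and Lemma~\ref{lem:recurrence} gives the criterion. For the
\(\alpha\)-process, \(\sigma([0,x])\asymp x^{1-\alpha/2}\) on \((0,1]\), and
\(R\,m(R)\geq R\,\mu(K)\geq1\) for large \(R\).
\end{proof}

Theorem~\ref{thm:main} decides which upper bounds for the volume force
recurrence. Theorem~\ref{thm:exact} also decides the question when a smooth
volume function is known exactly. The answer is a fractional form of the Ahlfors
criterion \(\int^\infty dr/V'(r)=\infty\); see \cite{Grigoryan1999}.

\begin{corollary}
\label{cor:ahlfors}
Let \(v\) be the volume function of a model \(M_v\), put
\(S(r)=\int_1^rdz/v'(z)\), and let \(0<\alpha<2\). The following are equivalent.
\begin{enumerate}
\item The \(\alpha\)-process is recurrent on every complete manifold with
\(V(o,r)=v(r)\) for \(r\geq1\).
\item The \(\alpha\)-process is recurrent on \(M_v\).
\item \(\displaystyle\int^\infty\bigl(S(r)v(r)\bigr)^{\alpha/2-1}\frac{dr}{v'(r)}=\infty\).
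\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). On \(M_v\) we have \(\capa(K,B(o,r))=1/S(r)\). If only
balls are admitted, then \(m(S(r))=v(r)\), and \(m(R)=\infty\) for
\(R\geq S(\infty)\). The proof of Theorem~\ref{thm:exact}, applied to a radial
source with the second part of Lemma~\ref{lem:capacity}, shows that (2) implies
(3).

On any manifold as in (1), the function equal to \(1\) on \(K\) and to
\((1-S(d(o,x))/S(r))_+\) elsewhere has energy \(1/S(r)\). Hence
\(m(S(r))\leq v(r)\), and (3) implies (1) by Theorem~\ref{thm:exact}.
\end{proof}

Condition (3) is strictly weaker than \eqref{eq:power-test}, and it allows
arbitrarily fast growth. Indeed, prescribe any strictly increasing values
\(v(k)\). Making \(v'\) very small on part of each interval \((k,k+1)\) ensures
that
\[
 S(k+1)^{\alpha/2}-S(k)^{\alpha/2}\geq v(k+1)^{1-\alpha/2}.
\]
Each of these intervals then contributes at least \(2/\alpha\) to the integral.

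The next consequence uses orders above two. Its case \(k=1\) is classical, and
the case \(k=2\) is biparabolicity.

\begin{corollary}
\label{cor:polyharmonic}
Let \(k\geq1\) be an integer, and suppose that
\(\int^\infty r^{2k-1}\,dr/V(o,r)=\infty\). If \(u\in C^\infty(M)\) satisfies
\((-\Delta)^ju\geq0\) for \(0\leq j\leq k\), then \((-\Delta)^ku=0\).
\end{corollary}

\begin{proof}
Put \(w_j=(-\Delta)^ju\) and \(G_0=\int_0^\infty e^{-tA}\,dt\). The maximum
principle on an exhaustion gives \(w_j\geq G_0w_{j+1}\) for \(j<k\). If \(w_k\)
does not vanish identically, then some source satisfies \(f\leq Cw_k\). Thus
\[
 \|A^{-k/2}f\|_2^2=\langle G_0^kf,f\rangle\leq C\langle u,f\rangle<\infty,
\]
which contradicts Theorem~\ref{thm:constant} with \(\alpha=2k\).
\end{proof}

Finally, consider a subordinator with very heavy tails, say
\(\phi(\lambda)\asymp(\log(1/\lambda))^{-\beta}\) as \(\lambda\downarrow0\),
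where \(\beta>0\). By Lemma~\ref{lem:gauge}, recurrence of the \(\phi\)-process
is \(\Phi\)-recurrence for \(\Phi(t)=(1+\log t)^\beta\).
Theorem~\ref{thm:main} shows that the bound
\[
 V(o,r)\leq C(\log r)^\beta(\log\log r)^p
\]
forces recurrence if and only if \(p\leq1\). The derivative in
\eqref{eq:phi-test} is essential here: replacing \(\phi'(\lambda)\) by
\(\phi(\lambda)/\lambda\), which is harmless for powers, would wrongly admit the
growth \((\log r)^{\beta+1}\).

\end{document}
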